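\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\A}{\op{A}}\newcommand{\E}{\op{E}}\newcommand{\X}{\op{X}}
\newcommand{\F}{\op{F}}\newcommand{\G}{\op{G}}
\newcommand{\U}{\mathbin{\op{U}}}\newcommand{\R}{\mathbin{\op{R}}}
\newcommand{\EX}{\op{EX}}\newcommand{\EF}{\op{EF}}\newcommand{\EG}{\op{EG}}
\newcommand{\EU}{\op{EU}}\newcommand{\ER}{\op{ER}}
\newcommand{\AX}{\op{AX}}\newcommand{\AF}{\op{AF}}\newcommand{\AG}{\op{AG}}
\newcommand{\AU}{\op{AU}}\newcommand{\AR}{\op{AR}}
\newcommand{\NL}{\mathrm{NL}}\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\ACone}{\mathrm{AC}^1}\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\Delta^{\mathrm p}_2}
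\newcommand{\PNPL}{\mathrm{P}^{\mathrm{NP}[\log^2 n]}}
\newcommand{\MC}{\mathrm{CTL\mbox{-}MC}}
\newcommand{\MCp}{\mathrm{CTL}^{+}\mathrm{\mbox{-}MC}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pf}[1]{\langle #1\rangle}

\title{Model Checking CTL:\\ A Complete Classification by Operators and Connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of CTL model checking for every nonempty set of
CTL-operators and every finite set of Boolean connectives. Each of these
problems is complete for $\NL$, $\LOGCFL$, $\ACone$, or $\PT$. Earlier
classifications assumed that both conjunction and disjunction are available
(Beyersdorff et al., 2011) or that there is only one operator (Krebs, Meier,
and Mundhenk, 2015). Our result includes the cases left open in the latter
work: $\EF$ with exclusive-or is $\ACone$-complete, and $\ER$ with conjunction
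is $\LOGCFL$-complete.

We also give the corresponding classification for CTL$^+$. Its exclusive-or
fragments are tractable, and four of its monotone fragments, previously listed
as $\DP$-complete, are complete for $\PNPL$.
\end{abstract}

\section{Introduction}

Computation Tree Logic (CTL) describes the behaviour of finite-state systems
by means of Boolean connectives and ten operators. Each operator consists of a
path quantifier, $\E$ or $\A$, and one of the temporal operators $\X$ (next),
$\F$ (eventually), $\G$ (always), $\op U$ (until), and $\op R$ (release). Model
checking for CTL is $\PT$-complete \cite{CES86,Sch02}, so it has no efficient
parallel algorithm unless $\mathrm{NC}=\PT$. We ask exactly which combinations
of operators and connectives cause this hardness.

Beyersdorff, Meier, Mundhenk, Schneider, Thomas, and Vollmer \cite{BMMSTV11}
answered the question for all sets $T$ of operators when the connectives are
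$\{\land,\lor\}$ or $\{\land,\lor,\neg\}$. For $T\ne\emptyset$ the problem is
$\PT$-complete, except that without negation it is $\LOGCFL$-complete for
$T\subseteq\{\EX,\EF\}$ and $T\subseteq\{\AX,\AG\}$. They proposed to treat
arbitrary connectives, as had been done in large part for linear temporal logic
\cite{BMSSSV11}. Krebs, Meier, and Mundhenk \cite{KMM} did so for a
\emph{single} operator. They left open $\EF$ with $\oplus$ and $\ER$ with
$\land$, together with the two dual cases. For the first they proved
$\ACone$-hardness and expected a matching upper bound. They also suggested
studying pairs of operators.

We give the classification for all nonempty sets of operators and all finite
sets of connectives (Theorem~\ref{thm:main}). Four classes occur: $\NL$,
$\LOGCFL$, $\ACone$, and $\PT$. Hardness for $\PT$ usually needs no connective
at all. It holds without connectives for 984 of the 1023 sets of operators,
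among them $\{\EX,\AG\}$ and $\{\EX,\ER\}$. On the other hand, several
fragments that nest existential and universal operators freely can be
parallelized. For example, $\{\EF,\EG,\ER,\AG\}$ with $\land$ is in $\LOGCFL$,
and $\{\EF,\AG\}$ with $\oplus$ is in $\ACone$. These two bounds settle the
open cases of \cite{KMM}.

We then classify the fragments of CTL$^+$, whose unrestricted model checking
problem is $\DP$-complete \cite{LMS01} (Theorem~\ref{thm:plus}). With $\oplus$
as the only connective the problem is in $\PT$. The monotone fragment with both
quantifiers and $\G$ is complete for $\PNPL$, a class that Schnoebelen
\cite{Sch03} found for other branching-time logics. This corrects one item of
\cite[Theorem~4.3]{BMMSTV11}.

Section~\ref{sec:prelim} fixes notation and states the earlier results that we
use. Section~\ref{sec:ctl} treats CTL, first the upper and then the lower
bounds. Section~\ref{sec:plus} treats CTL$^+$, and Section~\ref{sec:concl}
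concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Temporal Logic}

A \emph{Kripke structure} $K=(W,\to,\eta)$ is a finite directed graph in which
every state has a successor, with a labelling $\eta$ of the states by sets of
propositions. The \emph{atoms} are the propositions and the constants
$\top,\bot$. An infinite path satisfies $\X\alpha$ if its second state
satisfies $\alpha$. It satisfies $[\alpha\U\beta]$ if some state on it
satisfies $\beta$ and all earlier ones satisfy $\alpha$. Further,
\[
 [\alpha\R\beta]\equiv\neg[\neg\alpha\U\neg\beta],\qquad
 \F\alpha\equiv[\top\U\alpha],\qquad \G\alpha\equiv[\bot\R\alpha].
\]
Thus $[\alpha\R\beta]$ says that $\beta$ holds forever, or up to and including
a state that satisfies $\alpha$. A state satisfies $\E\chi$ (resp.\ $\A\chi$)
if some (resp.\ every) infinite path from it satisfies $\chi$.

The \emph{CTL-operators} form the five dual pairs $\EX/\AX$, $\EF/\AG$,
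$\EG/\AF$, $\EU/\AR$, and $\ER/\AU$. For a set $T$ of CTL-operators and a
finite set $B$ of Boolean functions, $\mathrm{CTL}(T,B)$ consists of the
formulae built from atoms by means of $T$ and $B$. Formulae are written out as
trees, $|\varphi|$ is the number of nodes, and subformulae are identified with
nodes. The set of states satisfying $\varphi$ is $\sem\varphi$. We also apply
operators and connectives to sets of states. A set of states that appears in a
formula stands for a fresh proposition that holds exactly on this set.

A set of states is \emph{serial} if each of its elements has a successor in
it. A \emph{component} is a strongly connected component of $K$. It is a
\emph{bottom} component if no edge leaves it.

\subsection{Model Checking}

\begin{center}
\begin{tabular}{rl}
\emph{Problem:} & $\MC(T,B)$\\
\emph{Input:} & A Kripke structure $K$, a state $w$, and $\varphi\in\mathrm{CTL}(T,B)$.\\
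\emph{Question:} & Is $w\in\sem\varphi$?
\end{tabular}
\end{center}
The labelling algorithm \cite{CES86}, which computes $\sem\psi$ for all
subformulae $\psi$ from the leaves upwards, solves all these problems in
polynomial time. For $T=\emptyset$ the problem is Boolean formula evaluation,
classified in \cite{Sch10}. We assume $T\neq\emptyset$ throughout. Hardness
always refers to logspace many-one reductions.

By Post's classification \cite{Pos41} (see also \cite{BMSSSV11}), exactly
seven clones of Boolean functions contain both constants. They are generated by
the constants together with
\[
 \emptyset,\quad\{\neg\},\quad\{\land\},\quad\{\lor\},\quad\{\oplus\},\quad
 \{\land,\lor\},\quad\{\land,\lor,\neg\}.
\]
The \emph{type} of $B$ is the set in this list that belongs to the clone
generated by $B\cup\{\top,\bot\}$. The following standard lemma, in the manner
of Lewis \cite{Lew79}, lets us change connectives without duplicating
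subformulae.

\begin{lem}\label{lem:base}
If $B$ has type $B_0$, then $\MC(T,B_0)$ reduces to $\MC(T,B)$. If
$|B_0|\le1$, the converse holds as well.
\end{lem}

\begin{proof}
It suffices to express each connective of one set over the other set and the
constants, using each variable at most once. For the second claim this is
immediate.

For the first claim, a non-monotone function yields $\neg$ when all variables
but one are fixed suitably. A monotone function that is neither constant nor a
disjunction has a minimal true point with at least two ones. Leaving two of
these free and fixing the rest of the point yields $\land$. The argument for
$\lor$ is dual. An affine function with at least two essential variables
restricts to $g(x,y)=x\oplus y\oplus c$, and $g(g(x,y),\bot)=x\oplus y$.
Finally, a set of type $\{\land,\lor,\neg\}$ contains a non-monotone and a
non-affine function. In the polynomial of the latter over $\mathbb F_2$, take a
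minimal monomial of degree at least two. Set the variables outside it to $0$
and all but two of its own to $1$. The result has the form
$((x\oplus a)\land(y\oplus b))\oplus c$, which together with $\neg$ yields
$\land$ and $\lor$.
\end{proof}

Dualizing all operators, connectives, and constants and complementing the
labelling complements $\sem\varphi$. We refer to this as \emph{duality}. It
exchanges the types $\{\land\}$ and $\{\lor\}$ and fixes the others. We use the
following known lower bounds.

\begin{thm}\label{thm:known}
Let $T\ne\emptyset$.
\begin{enumerate}
\item \textup{\cite{BMMSTV11}} $\MC(T,\{\land,\lor,\neg\})$ is $\PT$-hard.
 $\MC(T,\{\land,\lor\})$ is $\LOGCFL$-hard, and it is $\PT$-hard if $T$ is
 contained in neither $\{\EX,\EF\}$ nor $\{\AX,\AG\}$.
\item \textup{\cite{KMM}} $\MC(T,\emptyset)$ is $\NL$-hard, and
 $\MC(\{\EF\},\{\oplus\})$ is $\ACone$-hard.
\item \textup{\cite{BMMSTV11,KMM}} $\MC(\{\EX\},\{\land\})$,
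 $\MC(\{\EF\},\{\land\})$, and $\MC(\{\ER\},\emptyset)$ are $\LOGCFL$-hard.
\end{enumerate}
\end{thm}

\subsection{Complexity Theory}

We use machine descriptions of the classes
$\NL\subseteq\LOGCFL\subseteq\ACone\subseteq\mathrm{NC}^2$; see
\cite{Coo85,Vol99}. The class $\LOGCFL$ is given by nondeterministic
polynomial-time machines with logarithmic work space and an additional stack.
The class $\ACone$ is given by alternating logspace machines with $O(\log n)$
alternations.

Both $\NL$ \cite{Imm88,Sze88} and $\LOGCFL$ \cite{BCDRT89} are closed under
complement. Hence each is closed under reductions computed in logspace with an
oracle from the same class, since oracle answers can be guessed and verified.
We may therefore, in a constant number of rounds, evaluate subformulae and
replace them by fresh atoms. In particular, CTL-formulae in which the operators
have bounded nesting depth can be checked in $\NL$.

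The class $\DP$ is $\PT^{\NP}$, and $\PNPL$ is its subclass in which
$O(\log^2n)$ adaptive queries are allowed. The latter equals polynomial time
with $O(\log n)$ rounds of polynomially many parallel $\NP$ queries
\cite{CS96}.

\section{Model Checking CTL with Arbitrary Connectives}\label{sec:ctl}

\begin{thm}\label{thm:main}
Let $T$ be a nonempty set of CTL-operators and $B$ a finite set of Boolean
functions. Consider the row of Table~\ref{tab:main} for the type of $B$. If it
contains a superset of $T$, then $\MC(T,B)$ is complete for the class of the
leftmost column in which such a superset appears. Otherwise $\MC(T,B)$ is
$\PT$-complete.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
type of $B$ & $\NL$ & $\LOGCFL$ & $\ACone$\\
\midrule
$\emptyset$ & $\{\EX,\EF,\EG\}$, $\{\AX,\AF,\AG\}$, & $\{\EF,\EG,\ER,\AG\}$, & --\\
 & $\{\EF,\EG,\AF,\AG\}$ & $\{\AG,\AF,\AU,\EF\}$ & \\[3pt]
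$\{\neg\}$ & $\{\EF,\EG,\AF,\AG\}$ & -- & --\\[3pt]
$\{\land\}$ & $\{\AX,\AF,\AG\}$, $\{\EG,\AG\}$ & $\{\EX,\EF\}$, $\{\EF,\EG,\ER,\AG\}$ & --\\[3pt]
$\{\lor\}$ & $\{\EX,\EF,\EG\}$, $\{\AF,\EF\}$ & $\{\AX,\AG\}$, $\{\AG,\AF,\AU,\EF\}$ & --\\[3pt]
$\{\oplus\}$ & -- & -- & $\{\EF,\AG\}$\\[3pt]
$\{\land,\lor\}$ & -- & $\{\EX,\EF\}$, $\{\AX,\AG\}$ & --\\[3pt]
$\{\land,\lor,\neg\}$ & -- & -- & --\\
\bottomrule
\end{tabular}
\caption{The parallelizable fragments of CTL. For the standard connectives, the
last two rows are the classification of \cite{BMMSTV11}.}
\label{tab:main}
\end{table}

The next two subsections prove the individual bounds, and
Section~\ref{sec:assemble} checks that they cover all cases.

\subsection{Upper Bounds}

We start with formulae that are words of operators. The argument extends that
of Kuratowski's closure--complement theorem \cite{Kur22} to two closure
operators.

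\begin{prop}\label{prop:words}
$\MC(\{\EF,\EG,\AF,\AG\},\{\neg\})$ is in $\NL$.
\end{prop}

\begin{proof}
After moving the negations inwards, the formula is a word over $a=\EF$,
$b=\AG$, $c=\AF$, $e=\EG$ applied to a literal. These operators are monotone
and idempotent, and $bY\subseteq eY\subseteq Y\subseteq cY\subseteq aY$. It
follows that $ac=ca=a$ and $be=eb=b$. For $x\in\{a,c\}$ and $y\in\{b,e\}$ we
have $xyY=xyyY\subseteq xyxyY\subseteq xxyY=xyY$. Thus $xyxy=xy$, and dually
$yxyx=yx$. The set $aY$ is closed under predecessors, and hence so is $eaY$.
This gives $aea=cea=ea$, and dually $bcb=ecb=cb$.

Call two words equivalent if they act identically on all Kripke structures,
and consider a shortest word in an equivalence class. It alternates between
$\{a,c\}$ and $\{b,e\}$, and $ea$ or $cb$ can occur in it only as a prefix.
After deletion of its first letter it therefore has the form $uv$ with
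$u\in\{a,b\}^*$ and $v\in\{c,e\}^*$. Both $u$ and $v$ have length at most
three. So equivalence is a congruence of finite index, and a finite automaton
finds an equivalent word of length at most seven. The resulting formula has
bounded depth.
\end{proof}

\begin{prop}\label{prop:or}
$\MC(\{\EX,\EF,\EG\},\{\lor\})$ is in $\NL$.
\end{prop}

\begin{proof}
Obtain $\varphi^0$ from $\varphi$ by replacing each maximal $\EG$-subformula
by $\bot$. Obtain $\varphi^1$ from $\varphi$ by replacing each atom that is not
in the scope of an $\EG$ by $\bot$. Since $\EX$ and $\EF$ distribute over
$\lor$, we have $\varphi\equiv\varphi^0\lor\varphi^1$. The set
$\sem{\varphi^1}$ is serial, because $\emptyset$ and all sets $\EG\,Y$ are
serial, and union, $\EX$, and $\EF$ preserve seriality. A path that enters a
serial set can stay in it forever, so
\begin{equation}\label{eq:serial}
 \EG\,\alpha\equiv\EG\,\alpha^0\lor\E[\alpha^0\U\alpha^1].
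\end{equation}

A nondeterministic logspace machine verifies $w\in\sem{\alpha^0}$ by
descending along one branch of $\alpha$. It chooses a disjunct at $\lor$,
guesses a successor at $\EX$ and a finite path at $\EF$, rejects at $\EG$, and
tests the atom at the end.

It verifies $w\in\sem{\varphi^1}$ in the same way, except that it rejects at
an atom and uses \eqref{eq:serial} at a node $\EG\,\alpha$. There it has two
options. It may guess a path of $|W|+1$ states, verify $\alpha^0$ at each, and
accept. Or it may guess a path of at most $|W|$ states, verify $\alpha^0$ at
all but the last, and continue with $\alpha^1$ at the last. The tests of
$\alpha^0$ make no further calls, so a constant number of pointers and counters
suffices.
\end{proof}

For formulae over $\EF,\EG,\ER,\AG$, and $\land$ we define the \emph{core}
$c(\varphi)$ as follows. If $\varphi$ is an atom or begins with $\EF$, then
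$c(\varphi)=\varphi$. Otherwise
\[
 c(\alpha\land\beta)=c(\alpha)\land c(\beta),\qquad
 c(\EG\,\beta)=c(\AG\,\beta)=c(\E[\alpha\R\beta])=c(\beta).
\]
The core is a conjunction of atoms and $\EF$-formulae. The \emph{guard}
$g(\varphi)$ is the set of states that satisfy all its atomic conjuncts.
Membership in $g(\varphi)$ is decidable in logspace.

\begin{lem}\label{lem:core}
Let $\varphi\in\mathrm{CTL}(\{\EF,\EG,\ER,\AG\},\{\land\})$.
\begin{enumerate}
\item $\sem\varphi\subseteq g(\varphi)$ and $\AG\,\varphi\equiv\AG\,c(\varphi)$.
\item If $\varphi$ has no operator other than $\EG$, then
 $\EG\,\varphi\equiv\EG\,c(\varphi)$.
\item If $\varphi$ is $\AG$-free and $u\in g(\varphi)$ has a successor in
 $\sem\varphi$, then $u\in\sem\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
From $\AG\,Z\subseteq\EG\,Z\subseteq\E[Y\R Z]\subseteq Z$ we get by induction
$\AG\sem{c(\varphi)}\subseteq\sem\varphi\subseteq\sem{c(\varphi)}$. As $\AG$ is
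monotone and idempotent, (1) follows. The same induction with $\EG$ in place of
$\AG$ proves (2).

Claim (3) is clear for atoms and $\EF$-formulae and is preserved by
conjunction. Let $\varphi=\E[\alpha\R\beta]$, which covers $\EG\,\beta$. The
given successor of $u$ satisfies $\beta$, and $u\in g(\beta)$. By induction $u$
satisfies $\beta$. So we can prefix $u$ to a path that witnesses $\varphi$ at
the successor.
\end{proof}

\begin{prop}\label{prop:and}
\mbox{}
\begin{enumerate}
\item $\MC(\{\EG,\AG\},\{\land\})$ is in $\NL$.
\item $\MC(\{\EX,\EF\},B)$ is in $\LOGCFL$ if all functions in $B$ are monotone.
\item $\MC(\{\EF,\EG,\ER,\AG\},\{\land\})$ is in $\LOGCFL$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here all cores are conjunctions of atoms. By Lemma~\ref{lem:core}(1) we can
evaluate the maximal $\AG$-subformulae in $\NL$ and replace them by atoms. By
Lemma~\ref{lem:core}(2) we can then do the same with the maximal
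$\EG$-subformulae.

(2) We use the algorithm of \cite{BMMSTV11}, with a rule for general
connectives. The stack holds obligations $(\psi,u)$, where $\psi$ is a node of
the formula and $u$ a state. It initially holds $(\varphi,w)$, and the machine
accepts when it is empty. A popped obligation $(\psi,u)$ is treated as follows.
\begin{itemize}
\item[--] If $\psi$ is an atom, reject unless it holds at $u$.
\item[--] If $\psi=f(\alpha_1,\dots,\alpha_k)$, guess $x\in f^{-1}(1)$ and push
 $(\alpha_j,u)$ for all $j$ with $x_j=1$.
\item[--] If $\psi=\EX\,\alpha$ or $\psi=\EF\,\alpha$, guess a successor or a
 reachable state $v$, respectively, and push $(\alpha,v)$.
\end{itemize}
By induction, an obligation can be discharged if and only if $u\in\sem\psi$.
Each node is pushed at most once, so the running time is polynomial.

(3) First let $\varphi$ be $\AG$-free, and read $\EG\,\beta$ as
$\E[\bot\R\beta]$. We claim that $u$ satisfies $\E[\alpha\R\beta]$ if and only
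if some finite path inside $g(\beta)$ leads from $u$ to a state
$v\in\sem\beta$ that satisfies $\alpha$ or lies on a cycle inside $g(\beta)$.
For necessity, a witnessing path stays in $\sem\beta\subseteq g(\beta)$ up to
and including an $\alpha$-state, or it stays there forever and repeats a state.
For sufficiency, Lemma~\ref{lem:core}(3) propagates $\beta$ backwards from $v$,
along the path and around the cycle. So $\beta$ has to be tested at one state
only, and we add the following rule.
\begin{itemize}
\item[--] If $\psi=\E[\alpha\R\beta]$, guess a path of at most $|W|$ states
 inside $g(\beta)$ from $u$ to some $v$, and push $(\beta,v)$. Then either push
 $(\alpha,v)$ or guess a cycle of at most $|W|$ states through $v$ inside
 $g(\beta)$.
\end{itemize}
Each node is still pushed at most once. Hence the $\AG$-free problem is in
$\LOGCFL$.

Now let $\varphi$ be arbitrary. From the root downwards, apply
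Lemma~\ref{lem:core}(1) and distribute $\AG$ over $\land$, so that $\AG$ occurs
only directly in front of atoms and of $\EF$. Nothing is duplicated. Whether a
node is deleted, kept, or given a prefix $\AG$ is decided by a finite automaton
reading its branch, so this takes logarithmic space. Next evaluate the
subformulae $\AG\,p$ with $p$ atomic and replace them by atoms.

For a subformula $\psi$ of the result, let $\psi^-$ arise by deleting all
remaining occurrences of $\AG$. Let $D$ be the union of the bottom components,
which can be recognized in $\NL$. The set $D$ is closed under successors, and
$\AG\,\EF\,Y$ and $\EF\,Y$ agree on $D$ for every $Y$. By induction, $\psi$ and
$\psi^-$ agree on $D$. Since every state can reach $D$, a state $u$ satisfies
$\AG\,\EF\,\alpha$ if and only if every $v\in D$ reachable from $u$ satisfies
$\EF\,\alpha$, or equivalently $\EF\,\alpha^-$. These are queries about
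$\AG$-free formulae. Thus one more round replaces all maximal
$\AG$-subformulae by atoms and leaves an $\AG$-free instance.
\end{proof}

For $\oplus$ we first solve the recurrence defined by a single chain of nested
operators. Write $u\preceq v$ if $v$ is reachable from $u$ in zero or more
steps, and $u\prec v$ if in addition $v\not\preceq u$. A set \emph{splits} a
component if it contains some but not all of its states.

\begin{lem}\label{lem:chain}
Let $P_1,\dots,P_k\subseteq W$, $Z_0=\emptyset$, and
$Z_s=\AG(Z_{s-1}\oplus P_s)$ for $1\le s\le k$. Put
\begin{align*}
 \ell(u)&=\max\big(\{0\}\cup\{s\mid u\in P_s\}\big),\\
 r(v)&=\max\big(\{0\}\cup\{\ell(u)-1\mid v\prec u\}\cup
   \{s\mid P_s\text{ splits the component of }v\}\big).
\end{align*}
Call $v$ \emph{good} if $v\in P_{r(v)+1}\oplus\dots\oplus P_k$. Then $w\in Z_k$
if and only if every $v$ with $w\preceq v$ is good.
\end{lem}

\begin{proof}
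Each $Z_s$ is closed under successors and so splits no component. Let
$u\in Z_k$. Going backwards from $s=k$ and using
$Z_s\subseteq Z_{s-1}\oplus P_s$ and $Z_0=\emptyset$, we find
\begin{equation}\label{eq:last}
 \ell(u)\ge1,\qquad u\in Z_s\text{ for }\ell(u)\le s\le k,\qquad
 u\notin Z_{\ell(u)-1}.
\end{equation}

We claim that if $Z_k$ contains all $u$ with $v\prec u$, then $v\in Z_k$ if and
only if $v$ is good. Let $r=r(v)$. First we show $v\notin Z_r$. This is clear
if $r=0$. If $r=\ell(u)-1$ with $v\prec u$, then $u\notin Z_r$ by
\eqref{eq:last}, and so $v\notin Z_r$. If $P_r$ splits the component of $v$,
then so does $Z_{r-1}\oplus P_r$, and again $v\notin Z_r$.

Now let $r<s\le k$. By \eqref{eq:last}, every $u$ with $v\prec u$ lies in
$Z_s$, and hence in $Z_{s-1}\oplus P_s$. The latter set does not split the
component of $v$. So $v\in Z_s$ if and only if $v\in Z_{s-1}\oplus P_s$.
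Applying this for $s=r+1,\dots,k$ proves the claim.

If $w\in Z_k$, then all states reachable from $w$ are in $Z_k$, and by the
claim they are good. Conversely, if they are all good, the claim shows by
induction from the bottom components upwards that they are all in $Z_k$.
\end{proof}

We combine this with a decomposition of the formula into heavy paths. This is
a variant of tree contraction, which Kuhtz and Finkbeiner \cite{KF09} applied
to LTL path checking. The parities in Lemma~\ref{lem:chain} need some care,
because evaluating each by a balanced tree would cost $\log n$ alternations per
path. We balance them by formula size instead.

\begin{prop}\label{prop:xor}
$\MC(\{\EF,\AG\},\{\oplus\})$ is in $\ACone$.
\end{prop}

\begin{proof}
Since $\EF\,\alpha\equiv\top\oplus\AG(\top\oplus\alpha)$, we may assume that
$\AG$ is the only operator in $\varphi$. The \emph{heavy path} of a non-atomic
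subformula $\psi$ starts at $\psi$ and always moves to a largest child, the
left one in case of a tie. Let $\sigma_1$ be the atom at its end, and let
$\sigma_2,\dots,\sigma_h$ be the subformulae that branch off it, from bottom to
top. Then
\begin{equation}\label{eq:heavy}
 |\sigma_j|\le|\psi|/2\quad\text{for all }j,\qquad
 |\sigma_1|+\dots+|\sigma_h|\le|\psi|.
\end{equation}
If there are $k$ occurrences of $\AG$ on the path, they cut
$\sigma_1,\dots,\sigma_h$ into $k+1$ consecutive, possibly empty blocks. Let
$P_s$ be the exclusive-or of the sets $\sem{\sigma_j}$ in block $s$. Then
$\sem\psi=Z_k\oplus P_{k+1}$ in the notation of Lemma~\ref{lem:chain}. Every
set $P_s\oplus\dots\oplus P_t$ has the form
$\sem{\sigma_a\oplus\dots\oplus\sigma_b}$, and the nodes and indices involved
are computable in logspace.

Our alternating machine stores one claim at a time. A \emph{formula claim}
asserts the truth value of a subformula $\psi$ at a state and has weight
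$|\psi|$. An \emph{interval claim} asserts the truth value of
$\sigma_a\oplus\dots\oplus\sigma_b$ at a state, for some $\psi$, and has weight
$|\sigma_a|+\dots+|\sigma_b|$. Claims about atoms and empty intervals are
checked directly.

By Lemma~\ref{lem:chain}, any other formula claim is expressed by a fixed
first-order formula or its negation. The quantifiers range over states and over
indices up to $k+1$. The atomic statements are comparisons of indices,
$u\preceq v$, and $v\in P_s\oplus\dots\oplus P_t$. With a constant number of
alternations the machine reduces the claim to one such statement or its
negation. The first two kinds are decided in $\NL=\mathrm{coNL}$. The third
kind is an interval claim.

For a claim about a nonempty interval $[a,b]$, the machine computes
$j\in[a,b]$ such that $[a,j-1]$ and $[j+1,b]$ each have at most half the
weight. It guesses truth values for these two intervals and for $\sigma_j$, and
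checks their parity. It then universally chooses one of the three claims.

Along a computation the weight never increases. By \eqref{eq:heavy}, each
formula claim has at most half the weight of the previous formula claim. An
interval claim that directly follows an interval claim has at most half its
weight. So only $O(\log|\varphi|)$ claims occur, each at the cost of a constant
number of alternations.
\end{proof}

\subsection{Lower Bounds}

We reduce from the value problem for layered monotone circuits, which is
$\PT$-complete \cite{GHR95}. The gates form layers $V_0,\dots,V_m$. Those in
$V_0$ are inputs with given truth values. For $i\ge1$, a gate $g\in V_i$ has
two arguments $g_1,g_2\in V_{i-1}$, possibly equal. It is an $\land$-gate if
$i$ is odd and an $\lor$-gate if $i$ is even. Let $H_i$ be the set of true
gates in $V_i$. The question is whether a given output gate is in $H_m$.

All formulae in this subsection are iterations of short contexts with a single
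hole, and all constructions take logarithmic space. The case $\{\EX,\AX\}$ is
classical \cite{Sch02}. The cases $\{\EU\}$, $\{\ER\}$ with $\lor$, and
$\{\EG\}$ with $\oplus$ are due to \cite{KMM}. We include them because they
follow from the same constructions. The device of arranging the arguments of an
$\land$-gate in series comes from \cite{BMMSTV11,KMM}.

\begin{prop}\label{prop:layers}
$\MC(T,B)$ is $\PT$-hard in each of the following cases:
\begin{itemize}
\item[--] $B=\emptyset$ and $T$ is $\{\EX,\AX\}$, $\{\EX,\AF\}$,
 $\{\ER,\AF\}$, $\{\EX,\ER\}$, or $\{\EU\}$;
\item[--] $B=\{\land\}$ and $T$ is $\{\EF,\AF\}$ or $\{\EX,\EG\}$;
\item[--] $B=\{\lor\}$ and $T=\{\ER\}$.
\end{itemize}
\end{prop}

\begin{proof}
The states of $K_1$ are the gates and a state $z$ with a loop. There are edges
$g\to g_1$ and $g\to g_2$, and an edge to $z$ from every gate in an even layer,
including $V_0$. To obtain $K_2$, extend every $\land$-gate $g$ to a path
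$g=g^1\to g^2\to g^3\to g^4$, and replace the edge from $g$ to its second
argument by edges from $g^2,g^3,g^4$ to $g_2$. To obtain $K_3$, add to $K_2$ a
loop at every $g^4$.

For odd $i$ put $V_i^j=\{g^j\mid g\in V_i\}$. Let $L_i$ consist of $V_i$ and
the states, if any, that were added for its gates. Edges that leave $L_i$ end
in $V_{i-1}$ or in $z$. Call a set $Y$ \emph{$i$-correct} if
$Y\subseteq L_0\cup\dots\cup L_i$ and $Y\cap V_i=H_i$. We give contexts
$\psi_i$ that map every $(i-1)$-correct set $Y$ to an $i$-correct set. The
output gate is then true if and only if it satisfies
$\psi_m(\cdots\psi_1(H_0)\cdots)$.

For even $i$, any of
\[
 \EX\,Y,\qquad V_i\land\EF(V_{i-1}\land Y),\qquad \E[V_i\U Y],\qquad
 \E[Y\R(V_{i-1}\cup V_i)]
\]
works in all three structures. Each of these sets lies in
$L_0\cup\dots\cup L_i$ and contains $g\in V_i$ exactly if $g_1\in Y$ or
$g_2\in Y$. For the last one, note that no infinite path stays in
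$V_{i-1}\cup V_i$. Every fragment in the statement has one of these contexts.

Let $i$ be odd. If $T$ contains $\AX$ or $\AF$, use $K_1$ and the context
$\AX\,Y$ or $\AF\,Y$. The first is clearly $i$-correct. For the second, a gate
outside $Y$ in an even layer is not in $\AF\,Y$, because of its edge to $z$.
Hence a gate outside $Y$ in an odd layer is in $\AF\,Y$ exactly if both its
arguments are in $Y$. The other four cases use the following contexts.
\[
\begin{array}{llll}
 \text{fragment}&\text{structure}&S&\psi_i(Y)\\ \hline
 \EX,\ER & K_2 & \EX\,Y & \E[V_i^4\R S]\\
 \EX,\EG,\land & K_3 & L_i\land\EX\,Y & \EG\,S\\
 \EU & K_2 & \E\big[V_i^2\U\E[(V_i^1\cup V_i^3)\U Y]\big] & \E[S\U V_i^4]\\
 \ER,\lor & K_2 & V_i^2\lor\E[Y\R(V_{i-1}\cup V_i^1\cup V_i^3)] & \E[V_i^3\R S]
\end{array}
\]
In each row, $S$ and $\psi_i(Y)$ lie in $L_0\cup\dots\cup L_i$. Let $g\in V_i$.
Since $Y$ is disjoint from $L_i$, we have $g^1\in S$ if and only if $g_1$ is
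true, and $g^3\in S$ if and only if $g_2$ is true. If $g_2$ is true, then also
$g^2\in S$, and in the first two rows $g^4\in S$. A path that witnesses
$\psi_i(Y)$ at $g$ must run through $g^1,g^2,g^3$ inside $S$. In the two rows
with $\ER$ this uses that all infinite paths of $K_2$ reach $z\notin S$. So a
witness exists if and only if both arguments of $g$ are true.
\end{proof}

Iterating $\AG\,\EX$ leads to the recurrence that defines Strahler numbers.
Their computation on acyclic graphs was shown to be $\PT$-complete by Ganardi
and Lohrey \cite{GL25}, also by a reduction from monotone circuits.

\begin{prop}\label{prop:strahler}
$\MC(\{\EX,\AG\},\emptyset)$ is $\PT$-hard.
\end{prop}

\begin{proof}
Take the gates with the edges $g\to g_1$ and $g\to g_2$, and two more states
with edges $z'\to z\to z$. Add edges from all $\land$-gates and true inputs to
$z$, and from all false inputs to $z'$. Let $Y_0=\{z\}$ and
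$Y_{j+1}=\AG\,\EX\,Y_j$. Each $Y_j$ is closed under successors, which implies
$Y_j\subseteq Y_{j+1}$. A state is in $Y_{j+1}$ if and only if some successor
is in $Y_j$ and all successors are in $Y_{j+1}$. The graph is acyclic apart
from the loop at $z$. Hence $\rho(u)=\min\{j\mid u\in Y_j\}$ is finite,
$\rho(z)=0$, and for $u\ne z$
\[
 \rho(u)=\max\Big\{1+\min_{u\to v}\rho(v),\ \max_{u\to v}\rho(v)\Big\}.
\]
True inputs have $\rho=1$ and false inputs have $\rho=2$. An $\land$-gate has
$\rho(g)=\max\{\rho(g_1),\rho(g_2)\}$. An $\lor$-gate with
$|\rho(g_1)-\rho(g_2)|\le1$ has $\rho(g)=1+\min\{\rho(g_1),\rho(g_2)\}$. By
induction, a gate in $V_i$ has $\rho=1+\lfloor i/2\rfloor$ if it is true and
$\rho=2+\lfloor i/2\rfloor$ if it is false. So the output gate is true if and
only if it satisfies $(\AG\,\EX)^{1+\lfloor m/2\rfloor}\{z\}$.
\end{proof}

The last reduction starts with almost all states and deletes the false gates
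layer by layer.

\begin{prop}\label{prop:delete}
$\MC(\{\EG,\AF\},\{\land\})$ and $\MC(\{\EG\},\{\oplus\})$ are $\PT$-hard.
\end{prop}

\begin{proof}
Take the gates with the edges $g\to g_1$ and $g\to g_2$. Add a state $z$, edges
from all $\land$-gates to $z$, and loops at $z$ and at the inputs. Let $Y_i$
consist of all states except the false gates in $V_0\cup\dots\cup V_i$. We
claim that for $i\ge1$
\[
 Y_i=\EG\,Y_{i-1}\quad(i\text{ even}),\qquad
 Y_i=\AF(Y_{i-1}\setminus V_i)\quad(i\text{ odd}).
\]
Let $i$ be even. A false gate in $V_i$ has no successor in $Y_{i-1}$, so
$\EG\,Y_{i-1}\subseteq Y_i$. The converse holds because $Y_i$ is a serial
subset of $Y_{i-1}$. Indeed, $z$ and the inputs have loops, $\land$-gates have
the successor $z$, and an $\lor$-gate in $Y_i$ has an argument that is true or
lies above layer $i$.

Let $i$ be odd, so that $Y_{i-1}\setminus V_i=Y_i\setminus H_i$. All successors
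of a gate in $H_i$ are in this set. A false gate in $V_0\cup\dots\cup V_i$
starts an infinite path of false gates, which avoids this set. The claim
follows.

Since $V_i\subseteq Y_{i-1}$, we can write $Y_{i-1}\setminus V_i$ both as
$Y_{i-1}\land(W\setminus V_i)$ and as $Y_{i-1}\oplus V_i$. Also
$\AF\,\alpha\equiv\top\oplus\EG(\top\oplus\alpha)$. Thus both fragments define
$Y_m$ from the atom $Y_0$ by a formula with $O(m)$ nodes.
\end{proof}

\subsection{The Power of the Connectives}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every upper bound in Table~\ref{tab:main} follows from
Propositions~\ref{prop:words}, \ref{prop:or}, \ref{prop:and},
and~\ref{prop:xor}, using duality and Lemma~\ref{lem:base}. For the lower
bounds we may assume by Lemma~\ref{lem:base} that $B$ equals its type.
Theorem~\ref{thm:known} gives $\NL$-hardness throughout and settles the last
two rows.

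\emph{Type $\emptyset$.} By Propositions~\ref{prop:layers}
and~\ref{prop:strahler} and duality, the problem is $\PT$-hard if $T$ contains
$\EU$, $\AR$, or one of the pairs
\[
 \{\EX,\AX\},\ \{\EX,\AF\},\ \{\EX,\AG\},\ \{\EX,\ER\},\ \{\ER,\AF\}
\]
or their duals. Since $\AU$ defines $\AF$ and $\ER$ defines $\EG$, we may add
$\{\EX,\AU\}$, $\{\AX,\ER\}$, and $\{\ER,\AU\}$. Suppose that $T$ contains none
of these. If $\EX\in T$, then $T\subseteq\{\EX,\EF,\EG\}$. If $\ER\in T$, then
$T\subseteq\{\EF,\EG,\ER,\AG\}$, and the problem is $\LOGCFL$-hard by
Theorem~\ref{thm:known}. The cases $\AX\in T$ and $\AU\in T$ are dual.
Otherwise $T\subseteq\{\EF,\EG,\AF,\AG\}$.

\emph{Type $\{\neg\}$.} Every operator defines its dual. If
$T\not\subseteq\{\EF,\EG,\AF,\AG\}$, we obtain $\{\EX,\AX\}$, $\{\EU\}$, or
$\{\ER,\AU\}$, and hence $\PT$-hardness.

\emph{Types $\{\land\}$ and $\{\lor\}$.} These are dual, so consider
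$\{\land\}$. Propositions~\ref{prop:layers} and~\ref{prop:delete} add $\{\AU\}$,
$\{\EX,\EG\}$, $\{\EF,\AF\}$, and $\{\EG,\AF\}$ to the hard sets of type
$\emptyset$. Suppose that $T$ contains no hard set. If $\EX\in T$, then
$T\subseteq\{\EX,\EF\}$. If $T$ contains $\AX$ or $\AF$, then
$T\subseteq\{\AX,\AF,\AG\}$. Otherwise $T\subseteq\{\EF,\EG,\ER,\AG\}$. If such
a $T$ is not covered by the $\NL$ column, it contains $\EX$, $\EF$, or $\ER$,
and Theorem~\ref{thm:known} gives $\LOGCFL$-hardness.

\emph{Type $\{\oplus\}$.} Negation is definable. By the case $\{\neg\}$ and
Proposition~\ref{prop:delete}, the problem is $\PT$-hard if
$T\not\subseteq\{\EF,\AG\}$. Otherwise it is $\ACone$-hard by
Theorem~\ref{thm:known}.
\end{proof}

\section{Model Checking the Extension CTL$^+$}\label{sec:plus}

In CTL$^+$ a path quantifier may be applied to a Boolean combination $\chi$ of
formulae $\alpha$, $\X\alpha$, $\F\alpha$, $\G\alpha$, $[\alpha\U\beta]$, and
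$[\alpha\R\beta]$, where $\alpha,\beta$ are state formulae. We call these the
\emph{leaves} of $\chi$. A leaf $\alpha$ is evaluated at the first state of the
path.

In this section $T$ consists of one or both path quantifiers and a nonempty set
$O\subseteq\{\X,\F,\G,\op U,\op R\}$. The problem $\MCp(T,B)$ allows the
symbols in $T$, and the connectives in $B$ in both state and path formulae. Let
$\widehat T$ be the set of CTL-operators that can be formed from $T$.
Lemma~\ref{lem:base} holds with the same proof. Duality now exchanges $\A$ with
$\E$, $\F$ with $\G$, and $\op U$ with $\op R$.

\begin{thm}\label{thm:plus}
The complexity of $\MCp(T,B)$ depends on $T$ and the type of $B$ as follows.
\begin{enumerate}
\item For type $\{\oplus\}$ it is $\PT$-complete.
\item For type $\{\land\}$ it is $\NP$-complete if $\E\in T$ and
 $O\not\subseteq\{\X,\G\}$. For type $\{\lor\}$ it is $\coNP$-complete if
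 $\A\in T$ and $O\not\subseteq\{\X,\F\}$.
\item For type $\{\land,\lor\}$ and $O\ne\{\X\}$ it is
 \begin{itemize}
 \item[--] $\NP$-complete if $\A\notin T$, and $\coNP$-complete if $\E\notin T$,
 \item[--] $\PNPL$-complete if $\A,\E\in T$ and $O$ is contained in
  $\{\X,\G\}$ or in $\{\X,\F\}$,
 \item[--] $\DP$-complete otherwise.
 \end{itemize}
\item For type $\{\land,\lor,\neg\}$ and $O\neq\{\X\}$ it is $\DP$-complete.
\end{enumerate}
In all other cases it is complete for the same class as $\MC(\widehat T,B)$.
\end{thm}

For the standard connectives, item (4) and the first and last parts of item (3)
appear in \cite{LMS01,BMMSTV11}. The middle part of item (3) differs from
\cite[Theorem~4.3]{BMMSTV11}, which states $\DP$-completeness. That statement
would imply $\DP=\PNPL$ by Proposition~\ref{prop:rounds} below, since the
negated propositional subformulae allowed there can be replaced by atoms. In
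the reduction given there, the replacement of part $(A)$ at even levels
contains $n$ copies of $\psi_{k-1}$, so the final formula has exponential size.

We again begin with upper bounds. Call $\chi$ \emph{flat} if the state formulae
in its leaves are atoms. The first part of the next lemma is known; see
\cite{LMS01}. The second uses the linear-algebra method familiar from
equivalence tests for weighted automata \cite{Tze92}.

\begin{lem}\label{lem:flat}
For flat $\chi$, deciding $w\in\sem{\E\chi}$ is in $\NP$. It is in $\PT$ if
$\oplus$ is the only connective.
\end{lem}

\begin{proof}
For each of the $k$ leaves take the obvious deterministic automaton over the
alphabet $W$. It has an accepting and a rejecting sink. For an atom it enters a
sink on the first letter, and for $\X$ on the second. For the other operators
it stays in a waiting state until a letter decides the leaf. The waiting state
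is accepting for $\G$ and $\op R$, and rejecting for $\F$ and $\op U$. Each
automaton has at most four states and changes state at most twice. An infinite
path satisfies the leaf if and only if the run stabilizes in an accepting
state.

A \emph{lasso} is a finite path from $w$ whose last state also occurs earlier
on it. The lassos are accepted by a nondeterministic automaton $N$ with
$O(|W|^2)$ states. After the second letter, a leaf automaton can change state
only on a letter that it has not read before. So repeating the cycle of a lasso
changes no state. Conversely, every infinite path from $w$ has a lasso as a
prefix on which all runs have stabilized. Thus $w\in\sem{\E\chi}$ if and only
if some lasso leads to a tuple of states whose acceptance bits satisfy $\chi$.
A shortest such lasso has length $O(k|W|^2)$, since it repeats no pair of a
tuple and a state of $N$. This proves the first claim.

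For the second claim, encode a tuple as the concatenation of $k$ unit vectors
from $\mathbb F_2^4$. Every letter acts linearly on $\mathbb F_2^{4k}$, and the
value of $\chi$ is a linear form $\lambda$. For a state $q$ of $N$, let $S_q$
be the span of the vectors of all words that can lead $N$ to $q$. These spaces
form the least family of subspaces that contains the initial vector at the
initial state and is closed under the transitions of $N$. We compute them by
adding one basis vector at a time, at most $4k$ for each $q$. A suitable lasso
exists if and only if $\lambda$ is nonzero on $S_q$ for some accepting $q$.
\end{proof}

We also need the following observation.
\begin{itemize}
\item[$(*)$] Model checking is in $\NP$ for formulae built from monotone
connectives, from $\E$ applied to monotone combinations of leaves, and from
monotone polynomial-time operations on sets of states.
\end{itemize}
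To see this, guess a set of states for every state subformula, with $w$ in the
set at the root. Using Lemma~\ref{lem:flat}, verify that each set is contained
in the result of applying its operation to the sets guessed for the arguments.
By monotonicity, the guessed sets are then contained in the true ones.
Conversely, the true sets pass this test.

\begin{prop}\label{prop:rounds}
If all functions in $B$ are monotone, then $\MCp(\{\A,\E,\X,\G\},B)$ is in
$\PNPL$.
\end{prop}

\begin{proof}
In stage $s=1,\dots,\lceil\log_2|\varphi|\rceil$ we compute $\sem\psi$ for all
state subformulae with $|\psi|\le2^s$ in parallel. It suffices to do so with
two rounds of queries. Call a state subformula \emph{large} if its size exceeds
$2^{s-1}$. The others have been evaluated and count as atoms. A formula $\psi$
of this stage has no two disjoint large subformulae. So in each of its
subformulae $\A\chi$, at most one leaf has a large state formula.

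If there is no such leaf, the first round evaluates $\A\chi$ by
Lemma~\ref{lem:flat}. Otherwise let the leaf be $\lambda$, which is $\alpha$,
$\X\alpha$, or $\G\alpha$. Write $\chi[c]$ for the result of replacing it by
the constant $c$. By monotonicity,
$\chi\equiv\chi[\top]\land(\chi[\bot]\lor\lambda)$. Let $S(u)$ be the set of
states that occur at the first position, at the second position, or anywhere,
respectively, on some path from $u$ that violates $\chi[\bot]$. Then
\[
 u\in\sem{\A\chi}\iff u\in\sem{\A\chi[\top]}\ \text{ and }\ S(u)\subseteq\sem\alpha.
\]
The questions whether $u\in\sem{\A\chi[\top]}$ and whether $v\in S(u)$ concern
flat formulae and do not involve $\alpha$. We ask all of them in the first
round. Given the answers, $\sem{\A\chi}$ is a monotone polynomial-time function
of $\sem\alpha$. By $(*)$, the second round determines $\sem\psi$ with one
query per state.
\end{proof}

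The lower bounds encode assignments by paths, following Sistla and Clarke
\cite{SC85}. Part (2) adapts the reduction of \cite{LMS01}.

\begin{prop}\label{prop:plushard}
\mbox{}
\begin{enumerate}
\item Let $\E\in T$. Then $\MCp(T,\{\land,\lor\})$ is $\NP$-hard if
 $O\neq\{\X\}$, and $\MCp(T,\{\land\})$ is $\NP$-hard if
 $O\not\subseteq\{\X,\G\}$.
\item $\MCp(T,\{\land,\lor\})$ is $\DP$-hard if $T$ is $\{\A,\E,\F,\G\}$,
 $\{\A,\E,\op U\}$, or $\{\A,\E,\op R\}$.
\item $\MCp(\{\A,\E,\G\},\{\land,\lor\})$ is $\PNPL$-hard.
\end{enumerate}
\end{prop}

\begin{proof}
For an ordered list of variables, take as states a start state, all literals,
and a state $z$ with a loop. Edges lead from the start state to both literals
of the first variable, from both literals of each variable to both literals of
the next, and from the last two literals to $z$. The paths from a state
correspond to the assignments of the later variables. That a later literal $l$
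is true is expressed by $\F\{l\}$ and also by $\G(W\setminus\{\bar l\})$. Hence
the negation normal form of a propositional formula $\theta$ over later
variables gives a path formula $\pf\theta$ that uses $\land$, $\lor$, and any
one of $\F,\G,\op U,\op R$.

\smallskip
(1) A formula $\Phi$ with clauses $C_1,\dots,C_k$, viewed as sets of literals,
is satisfiable if and only if the start state satisfies $\E\pf\Phi$, or
equivalently $\E\bigwedge_j\F\,C_j$. In this structure $\F\,C_j$ is equivalent
to $[\top\U C_j]$ and to $[C_j\R(W\setminus\{z\})]$.

\smallskip
For (2) and (3) we use Krentel's normal form \cite{Kre88}. Consider a clocked
polynomial-time machine that makes exactly $q-1$ queries to an $\NP$ oracle. A
nondeterministic machine can guess answers $x_1,\dots,x_{q-1}$ and a result
$x_q$, verify the positive answers, and check that the answers lead to this
result. The Cook--Levin construction turns this computation, in logspace, into
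a satisfiable formula $\Phi(x)$ whose first variables are $x_1,\dots,x_q$. Its
lexicographically greatest model $\sigma$ begins with the true answers. So the
input is accepted if and only if $\sigma_q=1$.

\smallskip
(2) Use copies $x^q,x^{q-1},\dots,x^0$ of the tuple $x$, in this order. Let
$N_k=\{\bar x^k_j\mid 1\le j\le k\}$. Put $\psi_0=\top$ and
\[
 \psi_k=\E\Big(\pf{\Phi(x^{k-1})}\land
  \bigvee_{j\le k}\big(\{\bar x_j^k\}\land\pf{x_j^{k-1}}\big)\land
  \G\big((W\setminus N_{k-1})\lor\neg\psi_{k-1}\big)\Big).
\]
We claim that for $j\le k$, the state $\bar x^k_j$ satisfies $\psi_k$ if and
only if $\sigma_j=1$. Let $a$ be the assignment of $x^{k-1}$ chosen by a path
from this state. The first two conjuncts say that $a$ is a model of $\Phi$ with
$a_j=1$. By induction, the third says that $a_h\ge\sigma_h$ for all $h<k$. By
maximality of $\sigma$, a model with this property agrees with $\sigma$ below
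position $k$ and has $a_k\le\sigma_k$. As $\sigma$ itself has the property, the
claim follows.

The formula $\psi_{k-1}$ occurs once in $\psi_k$. So the negation normal form
of $\psi_q$ is computable in logspace, and it proves hardness for
$\{\A,\E,\F,\G\}$. Every path ends in $z$. Therefore $\G\alpha$ is equivalent
to $[\alpha\U\{z\}]$ if $z\in\sem\alpha$, and to $\bot$ otherwise. Deciding
$z\in\sem\alpha$ amounts to evaluating a Boolean formula and takes logarithmic
space. This proves hardness for $\{\A,\E,\op U\}$. The case $\{\A,\E,\op R\}$
is dual.

\smallskip
(3) Now $q=O(\log^2n)$. Cut $x_1,\dots,x_q$ into $r=O(\log n)$ consecutive
blocks of at most $\lceil\log_2n\rceil$ variables, the last block being $x_q$
alone. Let $v_i(x)$ be block $i$ read as a binary number, and let
$s_i=v_i(\sigma)$. By maximality of $\sigma$,
\begin{equation}\label{eq:max}
 s_i=\max\{v_i(x)\mid x\text{ satisfies }\Phi\text{ and }
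   v_h(x)\ge s_h\text{ for all }h<i\}.
\end{equation}
Introduce a variable $y_{i,c}$ for every possible value $c$ of block $i$, and
let $D_i$ be the set of the positive literals $y_{i,c}$. Order the variables as
$D_r,\dots,D_1,x$. Using only $\G$ in $\pf{\cdot}$, define
\begin{align*}
 \theta_i&=\Phi(x)\land\bigwedge_{h<i}\bigwedge_c\big(y_{h,c}\leftrightarrow v_h(x)=c\big),\\
 \alpha_i&=\E\Big(\pf{\theta_i}\land\bigvee_c\big(\{y_{i,c}\}\land\pf{v_i(x)>c}\big)
   \land\bigwedge_{h<i}\G\big((W\setminus D_h)\lor\beta_h\big)\Big),\\
 \beta_i&=\A\Big(\pf{\neg\theta_i}\lor\bigvee_c\big(\{y_{i,c}\}\land\pf{v_i(x)\le c}\big)
   \lor\bigvee_{h<i}\G\big((W\setminus D_h)\lor\alpha_h\big)\Big).
\end{align*}
We claim that $y_{i,c}$ satisfies $\alpha_i$ if and only if $c<s_i$, and
satisfies $\beta_i$ if and only if $c\ge s_i$. A path from $y_{i,c}$ that
satisfies $\pf{\theta_i}$ visits exactly one state of $D_h$ for each $h<i$,
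namely $y_{h,v_h(x)}$. By induction, on such a path the conjunct with index $h$
in $\alpha_i$ says $v_h(x)\ge s_h$, and the disjunct with index $h$ in
$\beta_i$ says $v_h(x)<s_h$. So $\alpha_i$ says that the set in \eqref{eq:max}
has an element greater than $c$, and $\beta_i$ says that it has none. This
proves the claim. In particular, the input is accepted if and only if $y_{r,0}$
satisfies $\alpha_r$.

The sizes $t_i=\max\{|\alpha_i|,|\beta_i|\}$ satisfy
$t_i\le p(n)+\sum_{h<i}t_h$ for a polynomial $p$. Hence $t_r\le2^rp(n)$ is
polynomial. The formula can be printed in logspace, because the recursion stack
is a decreasing sequence of indices and fits into $r$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
We use Lemma~\ref{lem:base} and duality without further mention. By
Lemma~\ref{lem:flat}, the labelling algorithm puts every fragment in $\DP$ and
those of type $\{\oplus\}$ in $\PT$. It also runs in polynomial time if
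$O=\{\X\}$, since only the first edge of a path matters.

A fragment of type $\{\oplus\}$ has negation and so defines $\EX$ or $\EG$. It
is $\PT$-hard by Theorem~\ref{thm:main}, which proves (1). For type
$\{\land\}$, distributing $\A$ over $\land$ leaves $\A$ only in CTL-operators,
so $(*)$ gives membership in $\NP$. It does so as well for type
$\{\land,\lor\}$ if $\A\notin T$. Together with Propositions~\ref{prop:rounds}
and~\ref{prop:plushard}, this proves (2) and (3). In (4), all of $\A,\E,\F,\G$
are definable, and Proposition~\ref{prop:plushard}(2) applies.

In the remaining cases only upper bounds are needed, because
$\MC(\widehat T,B)$ is a subproblem. For type $\emptyset$ the formulae are
CTL-formulae, up to vacuous quantifiers. For type $\{\neg\}$, moving negations
across quantifiers gives CTL-formulae over $O$, possibly with the other
quantifier. By Table~\ref{tab:main} their complexity depends only on whether
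$O\subseteq\{\F,\G\}$.

For type $\{\land\}$ we distribute $\A$ as above, which finishes the case
$\E\notin T$. If $\E\in T$ and $O\subseteq\{\X,\G\}$, we merge leaves of the
same kind, since $\X$ and $\G$ commute with $\land$, and move state formulae
out of the scope of $\E$. For $|O|=1$ this gives a formula of
$\mathrm{CTL}(\widehat T,\{\land\})$. For $O=\{\X,\G\}$ the required class is
$\PT$, and the labelling algorithm can use
$\E(\X\alpha\land\G\beta)\equiv\beta\land\EX(\alpha\land\EG\,\beta)$.

For the last two types only $O=\{\X\}$ is left. The required class is $\PT$
unless $B$ is monotone and $T$ has a single quantifier, say $\E$. In that case
we use the stack algorithm of Proposition~\ref{prop:and}(2). At $\E\chi$ it
guesses one successor and stores it with all obligations for parts of $\chi$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} determines the complexity of model checking for every
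fragment of CTL given by operators and connectives. Unless $\mathrm{NC}=\PT$,
the fragments with efficient parallel algorithms are exactly those covered by
Table~\ref{tab:main}, and all of them lie in $\ACone$. In every other fragment,
at most two of the operators already cause $\PT$-hardness.
Theorem~\ref{thm:plus} gives the classification for CTL$^+$.

We have not treated the fairness operators of ECTL and ECTL$^+$, nor CTL$^*$.
Our results concern combined complexity under logspace reductions, with an
unbounded supply of propositions. Several of our reductions use one proposition
per layer of a circuit, and it would be interesting to know how the table
changes when the number of propositions is fixed.

\begin{thebibliography}{99}\small

\bibitem{BMSSSV11} M.~Bauland, M.~Mundhenk, T.~Schneider, H.~Schnoor,
I.~Schnoor, and H.~Vollmer. The tractability of model checking for LTL: The
good, the bad, and the ugly fragments. \emph{ACM Trans. Comput. Log.} 12(2),
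2011.

\bibitem{BMMSTV11} O.~Beyersdorff, A.~Meier, M.~Mundhenk, T.~Schneider,
M.~Thomas, and H.~Vollmer. Model checking CTL is almost always inherently
sequential. \emph{Log. Methods Comput. Sci.} 7(2:12), 2011.

\bibitem{BCDRT89} A.~Borodin, S.~A. Cook, P.~W. Dymond, W.~L. Ruzzo, and
M.~Tompa. Two applications of inductive counting for complementation problems.
\emph{SIAM J. Comput.} 18(3), 1989.

\bibitem{CS96} J.~Castro and C.~Seara. Complexity classes between
$\Theta_k^P$ and $\Delta_k^P$. \emph{RAIRO Inform. Th\'eor. Appl.} 30(2), 1996.

\bibitem{CES86} E.~M. Clarke, E.~A. Emerson, and A.~P. Sistla. Automatic
verification of finite-state concurrent systems using temporal logic
specifications. \emph{ACM Trans. Program. Lang. Syst.} 8(2), 1986.

\bibitem{Coo85} S.~A. Cook. A taxonomy of problems with fast parallel
algorithms. \emph{Inform. Control} 64, 1985.

\bibitem{GL25} M.~Ganardi and M.~Lohrey. On the complexity of computing
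Strahler numbers. arXiv:2512.19060, 2025.

\bibitem{GHR95} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to
Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under
complementation. \emph{SIAM J. Comput.} 17(5), 1988.

\bibitem{KMM} A.~Krebs, A.~Meier, and M.~Mundhenk. The model checking
fingerprints of CTL operators. arXiv:1504.04708, 2015 (the version referred to
here). Journal version in \emph{Acta Inform.} 56, 2019.

\bibitem{Kre88} M.~W. Krentel. The complexity of optimization problems.
\emph{J. Comput. Syst. Sci.} 36(3), 1988.

\bibitem{KF09} L.~Kuhtz and B.~Finkbeiner. LTL path checking is efficiently
parallelizable. In \emph{Proc. ICALP}, 2009.

\bibitem{Kur22} C.~Kuratowski. Sur l'op\'eration $\bar A$ de l'Analysis Situs.
\emph{Fund. Math.} 3, 1922.

\bibitem{LMS01} F.~Laroussinie, N.~Markey, and Ph.~Schnoebelen. Model checking
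CTL$^+$ and FCTL is hard. In \emph{Proc. FoSSaCS}, 2001.

\bibitem{Lew79} H.~R. Lewis. Satisfiability problems for propositional calculi.
\emph{Math. Systems Theory} 13, 1979.

\bibitem{Pos41} E.~L. Post. \emph{The Two-Valued Iterative Systems of
Mathematical Logic}. Princeton University Press, 1941.

\bibitem{Sch02} Ph.~Schnoebelen. The complexity of temporal logic model
checking. In \emph{Advances in Modal Logic} 4, 2003.

\bibitem{Sch03} Ph.~Schnoebelen. Oracle circuits for branching-time model
checking. In \emph{Proc. ICALP}, 2003.

\bibitem{Sch10} H.~Schnoor. The complexity of model checking for Boolean
formulas. \emph{Int. J. Found. Comput. Sci.} 21(3), 2010.

\bibitem{SC85} A.~P. Sistla and E.~M. Clarke. The complexity of propositional
linear temporal logics. \emph{J. ACM} 32(3), 1985.

\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for
nondeterministic automata. \emph{Acta Inform.} 26, 1988.

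\bibitem{Tze92} W.-G. Tzeng. A polynomial-time algorithm for the equivalence of
probabilistic automata. \emph{SIAM J. Comput.} 21(2), 1992.

\bibitem{Vol99} H.~Vollmer. \emph{Introduction to Circuit Complexity}.
Springer, 1999.

\end{thebibliography}
\end{document}
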